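\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf Exact criteria for recurrence and exponential ergodicity\\[3pt]
of nonlinear branching processes with immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We consider nonlinear branching processes with immigration whose branching rate is an arbitrary non-decreasing sequence. Necessary and sufficient conditions are obtained for recurrence, ergodicity, exponential ergodicity and strong ergodicity, with no regularity assumption on the tails of the offspring and immigration laws.

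\section{Introduction}

In a nonlinear branching process the total rate of reproduction need not be proportional to the size of the population. When immigration is added, the long-time behaviour depends on a balance between this rate, the offspring law and the immigration law. In the linear case the branching property turns this balance into an integral test. In the nonlinear case that property is lost. The conditions of Li \cite{Li} for recurrence, transience and exponential ergodicity are sufficient but not necessary. Our aim is to replace them by exact criteria.

Let $\{a_i\}$ and $\{b_i\}$ be probability distributions on $\N=\{0,1,\dots\}$ with $a_0=b_1=0$ and $b_0>0$. Let $\gamma>0$, and let the rates satisfy
\begin{equation}\label{mono}
0=r_0<r_1\le r_2\le\cdots .
\end{equation}
The nonlinear branching process with immigration is the minimal Markov chain $(X_t)$ on $\N$ with density matrix $Q=R+I$, where
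\[
Rg(i)=r_i\sum_{k\ge0}b_k[g(i+k-1)-g(i)],\qquad
Ig(i)=\gamma\sum_{k\ge1}a_k[g(i+k)-g(i)]
\]
and $Rg(0)=0$. This chain is irreducible. We write $P_{ij}(t)$ for its transition function and set
\[
m=\sum_j ja_j,\quad M=\sum_j jb_j,\quad
A(s)=\gamma\Big(1-\sum_j a_js^j\Big),\quad B(s)=\sum_j b_js^j-s .
\]
The process is transient if $M>1$, and it is non-explosive if $M\le1$; see \cite[Theorems 1.6(3) and 1.5(1)]{Li}. \emph{Throughout the paper we assume \eqref{mono} and $M\le1$.}

Three nonnegative sequences, none of which depends on the rates, are defined by
\[
\sum_{n\ge0}w_ns^n=\frac{1-s}{B(s)},\qquad
\sum_{n\ge0}u_ns^n=\frac1{A(s)},\qquad
\sum_{n\ge0}\kappa_ns^n=K(s):=\frac{A(s)}{B(s)},\qquad 0\le s<1 .
\]
The solution of $\mu Q=0$ with $\mu_0=1$ is given by
\begin{equation}\label{mu}
r_n\mu_n=\sum_{i=0}^{n-1}\mu_i\kappa_{n-1-i},\qquad n\ge1 .
\end{equation}
Put $S_n=\mu_0+\dots+\mu_n$ and $f(s)=\sum_n\mu_ns^n$. Let $H_0=1$ and
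\begin{equation}\label{H}
H_n=\sum_{i=0}^n\mu_i\Big(1-\frac{r_i}{r_{i+n}}\Big)
+\sum_{i=0}^n\sum_{j=n+1}^{3n}\frac{\mu_i\kappa_{j-1-i}}{r_j},\qquad n\ge1 .
\end{equation}
Finally, for $n\ge1$ and $i\ge0$ let
\[
d_n=\sum_{j\ge0}\frac{w_j}{r_{n+j}},\qquad h(i)=\sum_{n=1}^i d_n,\qquad
\rho_i=\sum_{j\ge0}\frac{\kappa_j}{r_{i+1+j}} .
\]
These quantities may be infinite. By Lemma~\ref{green} below, $h(i)$ is the mean extinction time from $i$ when there is no immigration. The notation $x\asymp y$ means that $x/y$ stays between two positive constants.

Our results are the following five theorems. The principal ones are Theorems~\ref{T1} and~\ref{T4}.

\begin{theorem}\label{T1}
{\rm(1)} We have
\[
\frac12\sum_{n\ge0}\frac{u_n}{H_n}\le\int_0^\infty P_{00}(t)\,dt\le 6\sum_{n\ge0}\frac{u_n}{H_n}.
\]
In particular, the process is recurrent if and only if $\sum_n u_n/H_n=\infty$.

{\rm(2)} Suppose that $\liminf_{n\to\infty}r_{Ln}/r_n>1$ for some integer $L\ge2$. Then $f$ is finite on $[0,1)$, and recurrence is equivalent to each of the two conditions
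\[
\sum_{n\ge0}\frac{u_n}{S_n}=\infty,\qquad\qquad
J^*:=\int_0^1\frac{-A'(s)}{A(s)^2f(s)}\,ds=\infty .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $r_i=\alpha i^\theta$ with $\alpha,\theta>0$, and let $A(s)\asymp(1-s)^\delta$ for some $\delta\in(0,1]$. Put $\Lambda(x)=\Gamma(x+\theta)/\Gamma(x)$ and
\[
D(s)=\Big[\frac{(1-s)^\theta A(s)}{\alpha B(s)}-\Lambda(\delta)\Big]\ln\frac1{1-s}.
\]
The process is recurrent if $\limsup_{s\uparrow1}D(s)<\Lambda'(\delta)$, and transient if $\liminf_{s\uparrow1}D(s)>\Lambda'(\delta)$.
\end{theorem}

\begin{theorem}\label{T3}
{\rm(1)} The process is ergodic if and only if $\rho_N<1$ for some $N$. When $r_n\to\infty$, this is equivalent to $\sum_j a_jh(j)<\infty$. When $r_n\to r_\infty<\infty$, it is equivalent to $\gamma m<(1-M)r_\infty$.

{\rm(2)} The process is strongly ergodic if and only if $\sum_n d_n<\infty$.
\end{theorem}

\begin{theorem}\label{T4}
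The process is exponentially ergodic if and only if it is ergodic and, for some $\eps>0$,
\begin{equation}\label{E1}
\sum_{j\ge1}a_je^{\eps h(j)}<\infty
\end{equation}
and
\begin{equation}\label{E2}
C(\eps):=\sup_{n\ge1}\frac1{d_n}\sum_{j\ge0}\frac{w_j}{r_{n+j}}\,e^{\eps[h(n+j)-h(n-1)]}<\infty .
\end{equation}
\end{theorem}

For $r_i=\alpha i^\theta$, the identity $\Gamma(\theta)n^{-\theta}=\int_0^1s^{n-1}(\ln\frac1s)^{\theta-1}ds$ gives
\begin{equation}\label{hpower}
h(j)=\frac1{\alpha\Gamma(\theta)}\int_0^1\frac{1-s^j}{B(s)}\Big(\ln\frac1s\Big)^{\theta-1}ds,
\end{equation}
and Theorem~\ref{T4} takes a simpler form.

\begin{theorem}\label{T5}
Let $r_i=\alpha i^\theta$ with $\alpha,\theta>0$.

{\rm(1)} For $\theta<1$, the process is exponentially ergodic if and only if $M<1$ and
\[
\sum_j(a_j+b_j)\exp(\eps j^{1-\theta})<\infty\quad\mbox{for some }\eps>0 .
\]

{\rm(2)} For $\theta\ge1$, it is exponentially ergodic if and only if
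\begin{equation}\label{Bcond}
\liminf_{s\uparrow1}\frac{B(s)}{(1-s)^\theta}>0
\end{equation}
and \eqref{E1} holds for some $\eps>0$.
\end{theorem}

\begin{example}\label{ex}
Let $r_i=\alpha i^\theta$, $A(s)=\gamma(1-s)^\delta$ and $B(s)=\beta^{-1}(1-s)^\beta$, where $0<\delta\le1\le\beta\le2$ and $\delta<\beta$. Since $\Lambda'(\delta)>0$, the theorems settle every case. The process is
\begin{itemize}
\item ergodic if and only if $\theta>\beta-\delta$;
\item null recurrent if and only if $\theta=\beta-\delta$ and $\beta\gamma\,\Gamma(\delta)\le\alpha\,\Gamma(\beta)$;
\item exponentially ergodic if and only if $\theta\ge\beta$;
\item strongly ergodic if and only if $\theta>\beta$.
\end{itemize}
\end{example}

The model comes from \cite{Li}, where immigration was added to the processes of R.-R.~Chen \cite{ChenRR}. The conditions for recurrence and transience in \cite[Theorem 1.6]{Li} rest on simple test functions or on comparison with the linear process. For the linear process an exact test is known; see \cite{LC}, and \cite{DFM} for continuous states. Theorem~\ref{T1}(2) extends that test to nonlinear rates (Remark~\ref{rem}). When $\theta\ne1$, none of the conditions of \cite[Theorem 1.6]{Li} applies to the case $\theta=\beta-\delta$ of Example~\ref{ex}. Exponential ergodicity was proved in \cite[Theorem 1.7(3)]{Li} under the assumptions $m<\infty$, $M<1$ and $\liminf r_i/i>0$. By Theorem~\ref{T5}, none of the three is necessary. The exact criteria of \cite{Li} concern power rates: ergodicity of a recurrent process for $\theta\ge1$, and strong ergodicity for $\theta>1$. Both follow from Theorem~\ref{T3} and \eqref{hpower}. Some of the one-sided conditions in \cite{Li} also allow non-monotone rates, which we do not treat.

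The matrix $Q$ is of single death type. For general matrices of this type, Zhang \cite{Zhang} characterized ergodicity and strong ergodicity through a recursively defined triangular array. Wang, Zhang and Zhao \cite[Section 4]{WZZ} (see also the earlier work cited there) characterize recurrence by the divergence of a sequence of quotients formed from the same array. These quotients are the Green functions of the chain killed above a high level. Those criteria apply more widely than ours, but they leave the asymptotics of the array to be found. For the present model, Theorem~\ref{T1} determines the limit of the quotients, up to universal constants, as a positive series. This is what makes Theorem~\ref{T2} accessible. Thresholds given by Gamma functions are familiar in related heavy-tailed models; see \cite{LYZ,MPW}. Theorem~\ref{T3} is the simplest of our results and can be seen as an evaluation of Zhang's criteria. Its first part has a precursor for storage processes \cite{BRT}, and its second part has one for time-changed L\'evy processes without immigration \cite{FLZ}. Mean extinction times for power rates were studied in \cite{ChenA}.

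For exponential ergodicity, an exact criterion is known for birth--death processes \cite[Theorem 4.55]{ChenMF}. The decay parameter for $\theta=2$ without immigration was estimated in \cite{CCGW} by a Hardy inequality. Sufficient conditions for continuous-state nonlinear models are given in \cite{FJKR,LW,LLWZ}. We know of no earlier explicit criterion covering general offspring laws, immigration laws and monotone rates.

Section~2 collects standard facts on the scale function of a skip-free random walk (cf.\ \cite{AV}), with proofs. Its log-concavity shows that $w_n$ and $\kappa_n$ can at most double when $n$ doubles, and both principal theorems depend on this fact. In Section~3 we pair $\mu$ with translates of a solution of the equation adjoint to \eqref{mu}, which gives two-sided bounds for the resolvent. Section~4 derives necessary conditions from moments of the extinction time. Section~5 constructs test functions showing that they are sufficient.

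\section{Renewal sequences}

For $\lambda\ge0$, a superscript $\lambda$ on $u_n,\kappa_n,K,\mu_n,S_n,f$ or $H_n$ means that $A$ is replaced by $\lambda+A$ in its definition. Let $\bar a_k=\sum_{j>k}a_j$ and $\bar b_k=\sum_{j>k}b_j$. Then
\[
B(s)=(1-s)\Big(b_0-\sum_{k\ge1}\bar b_ks^k\Big),\qquad \sum_{k\ge1}\bar b_k=b_0-(1-M)\le b_0 .
\]
Hence $\sum_nw_n=1/(1-M)\in(0,\infty]$ and
\begin{equation}\label{ren}
b_0w_n=1_{\{n=0\}}+\sum_{k=1}^n\bar b_kw_{n-k}.
\end{equation}
Thus $b_0w_n$ is the probability that a possibly defective renewal process, with gap distribution $(\bar b_k/b_0)_{k\ge1}$, visits $n$. Likewise $(\lambda+\gamma)u_n^\lambda$ is the visiting probability for the gap distribution $(\gamma a_k/(\lambda+\gamma))_{k\ge1}$.

Let $W_n=w_0+\dots+w_n$, with $W_n=0$ for $n<0$. Since $\sum_nW_ns^n=1/B(s)$,
\begin{equation}\label{kappa}
\kappa_n^\lambda=\lambda W_n+\gamma\sum_{k\ge1}a_k(W_n-W_{n-k}).
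\end{equation}
As $\lambda\downarrow0$, the number $u_n^\lambda$ increases to $u_n$, while $\kappa_n^\lambda,\mu_n^\lambda,S_n^\lambda,H_n^\lambda$ decrease to $\kappa_n,\mu_n,S_n,H_n$.

We shall use the following fact under the name \emph{summation by parts}. If two measures satisfy $\nu_1[0,x]\le c\,\nu_2[0,x]$ for all $x$, then $\int\psi\,d\nu_1\le c\int\psi\,d\nu_2$ for every non-increasing $\psi\ge0$. We also put $s_n=n/(n+1)$, so that $s_n^{n+1}\le e^{-1}\le s_n^n\le1/2$ for $n\ge1$.

\begin{lemma}\label{sub}
Let $(x_n)$ be $(w_n)$ or $(u_n^\lambda)$. For integers $k,n\ge0$ and $L\ge1$, and for non-increasing $\psi:\N\to[0,\infty)$, we have
\begin{gather}
\sum_{j=k}^{k+n}x_j\le\sum_{j=0}^nx_j,\label{block}\\
\sum_{j\ge0}x_j\psi(j)\le L\sum_{j\ge0}x_j\psi(Lj),\label{scale}\\
e^{-1}\sum_{j=0}^nx_j\le\sum_{j\ge0}x_js_n^j\le2\sum_{j=0}^nx_j.\label{taub}
\end{gather}
\end{lemma}

\begin{proof}
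For \eqref{block}, restart the renewal process at its first visit to $[k,k+n]$. The set $\{0,\dots,N\}$ is covered by $L$ blocks of $\lfloor N/L\rfloor+1$ consecutive integers. Hence $\sum_{j\le N}x_j\le L\sum_{Lj\le N}x_j$, and summation by parts gives \eqref{scale}. The lower bound in \eqref{taub} follows from $s_n^n\ge e^{-1}$. For the upper bound, split $\N$ into blocks of length $n+1$ and use \eqref{block} and $\sum_{l\ge0}e^{-l}\le2$.
\end{proof}

Let $Z$ be the discrete-time random walk whose steps equal $k-1$ with probability $b_k$. Since $M\le1$, it almost surely visits every integer below its starting point. Until it reaches $0$, it is the jump chain of the process $(Y_t)$ with density matrix $R$.

\begin{lemma}\label{doub}
For $i,N\ge0$, the walk started from $i$ reaches $0$ without having been above $N$ with probability $W_{N-i}/W_N$. Moreover,
\begin{equation}\label{double}
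w_n\le2w_k\quad\mbox{and}\quad\kappa^\lambda_n\le2\kappa^\lambda_k\qquad\mbox{whenever }0\le k\le n\le2k+1 .
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients in $B(s)\sum_nW_ns^n=1$ gives $\sum_kb_kW_{n-k}=W_{n-1}$ for $n\ge1$. So $i\mapsto W_{N-i}$ is harmonic for $Z$ on $\{1,\dots,N\}$ and vanishes above $N$. Optional stopping proves the first assertion. It follows that $W_{N-i}/W_N$ is non-decreasing in $N$. By $w_n=W_n-W_{n-1}$ and \eqref{kappa}, the ratios $w_n/W_n$ and $\kappa_n^\lambda/W_n$ are therefore non-increasing. Finally, $W_{2k+1}\le2W_k$ by \eqref{block}.
\end{proof}

For $\phi\ge0$ on $\{1,2,\dots\}$, let $\cG\phi(i)$ be the expected integral of $\phi(Y_t)$ up to the extinction time, given $Y_0=i$.

\begin{lemma}\label{green}
For $i\ge0$,
\[
\cG\phi(i)=\sum_{j\ge1}(W_{j-1}-W_{j-1-i})\frac{\phi(j)}{r_j}
=\sum_{n=1}^i\sum_{j\ge0}\frac{w_j\phi(n+j)}{r_{n+j}} .
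\]
In particular, $\cG1=h$.
\end{lemma}

\begin{proof}
The walk visits $j\ge1$ before $0$ exactly when it is above $j-1$ at some time before reaching $0$. From $i$ this has probability $1-W_{j-1-i}/W_{j-1}$. From $j$, the probability of reaching $0$ without returning to $j$ is $b_0W_0/W_{j-1}=1/W_{j-1}$. The expected number of visits to $j$ is thus $W_{j-1}-W_{j-1-i}$, and each visit has mean duration $1/r_j$.
\end{proof}

\section{Recurrence}

Let $T_j=\inf\{t\ge0:X_t=j\}$. Fix $\lambda>0$ and define
\[
p_i=E_ie^{-\lambda T_0},\qquad
v_i=\lambda p_i+\gamma\sum_{k\ge1}a_k(p_i-p_{i+k}),\qquad z_j=\frac{v_j}{r_j}
\qquad(i\ge0,\ j\ge1).
\]
Downward jumps have size one, so $p_n/p_{n-1}=E_ne^{-\lambda T_{n-1}}\in(0,1)$. Hence $p_i$ decreases to a limit $p_\infty\ge0$, and $v_i>0$. Conditioning on the first jump gives $Qp=\lambda p$ on $\{1,2,\dots\}$, that is,
\begin{equation}\label{Rp}
Rp(i)=v_i,\qquad i\ge1 .
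\end{equation}

\begin{lemma}\label{vlem}
The sequences $(v_i)$ and $(z_j)$ are non-increasing. Furthermore,
\begin{equation}\label{adj}
v_i=\lambda p_\infty+\sum_{j>i}\kappa^\lambda_{j-1-i}z_j,\qquad i\ge0,
\end{equation}
and
\begin{equation}\label{res}
\Phi(\lambda):=\int_0^\infty e^{-\lambda t}P_{00}(t)\,dt=\sum_{n\ge0}u_n^\lambda\frac{v_n}{v_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(i)=p_{i+1}$. By \eqref{Rp} and \eqref{mono}, for $i\ge1$,
\[
Rg(i)=\frac{r_i}{r_{i+1}}v_{i+1}\le v_{i+1}=\lambda g(i)-Ig(i).
\]
So under $P_n$, $n\ge1$, the process $e^{-\lambda t}g(X_t)$ stopped at $T_{n-1}$ is a bounded supermartingale. This gives $p_{n+1}\ge(p_n/p_{n-1})p_n$. Consequently $p_{i+k}/p_i$ is non-decreasing in $i$ for each $k$, and
\[
v_i=p_i\Big[\lambda+\gamma\sum_ka_k\Big(1-\frac{p_{i+k}}{p_i}\Big)\Big]
\]
is non-increasing. By \eqref{mono}, so is $z_j$.

By \eqref{Rp}, the process $p_{Z_n}-\sum_{l<n}z_{Z_l}$, stopped when $Z$ reaches $0$, is a martingale. Bounded and monotone convergence yield
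\[
1-p_i=\cG v(i)=\sum_{j\ge1}(W_{j-1}-W_{j-1-i})z_j .
\]
Letting $i\to\infty$ gives $1-p_\infty=\sum_jW_{j-1}z_j$. Hence $p_i=p_\infty+\sum_{j>i}W_{j-1-i}z_j$. Inserting this into the definition of $v_i$ and using \eqref{kappa}, we get \eqref{adj}.

Conditioning on the first jump from $0$ gives $(\lambda+\gamma)\Phi(\lambda)=1+\gamma\sum_ka_kp_k\Phi(\lambda)$, so $\Phi(\lambda)=1/v_0$. Since $\sum_nu_n^\lambda=1/\lambda$ and $p$ is bounded, we may rearrange:
\[
\sum_nu_n^\lambda v_n=\sum_np_n\Big[(\lambda+\gamma)u_n^\lambda-\gamma\sum_{k=1}^na_ku^\lambda_{n-k}\Big]=p_0=1 .
\]
This proves \eqref{res}.
\end{proof}

\begin{prop}\label{key}
For all $n\ge0$,
\begin{equation}\label{vH}
v_{3n}H_n^\lambda\le2v_0,\qquad v_0\le2v_nH_n^\lambda,\qquad v_0\le2v_nS^\lambda_{2n}.
\end{equation}
If $L$ is an integer with $r_{Ln}\ge2r_n$ for all $n$, then also
\begin{equation}\label{vS}
v_{(L+1)n}S^\lambda_n\le2v_0 .
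\end{equation}
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. We omit the superscript $\lambda$. For $l\ge0$ put
\[
\Psi(n,l)=\sum_{i=0}^n\mu_i\Big[\lambda p_\infty+\sum_{j>n}\kappa_{j-1-i}z_{j+l}\Big].
\]
This is non-increasing in $l$. Write \eqref{adj} at the point $i+l$, multiply by $\mu_i$ and sum over $i\le n$. By \eqref{mu},
\[
\sum_{i=0}^n\mu_iv_{i+l}=\sum_{j=1}^nr_j\mu_jz_{j+l}+\Psi(n,l).
\]
Therefore
\begin{equation}\label{flux}
\Psi(n,0)=v_0,\qquad
\Psi(n,l)=\sum_{i=0}^n\mu_i\Big(1-\frac{r_i}{r_{i+l}}\Big)v_{i+l}\le v_0\quad(l\ge1).
\end{equation}
Taking $l=Ln$ gives \eqref{vS}, because $r_i/r_{i+Ln}\le1/2$ for $i\le n$.

Let $H_n'$ and $H_n''$ be the two terms in \eqref{H}. Taking $l=n$ in \eqref{flux}, we find
\begin{equation}\label{Hprime}
v_{2n}H_n'\le\Psi(n,n)\le v_nH_n' .
\end{equation}
The terms of $\Psi(n,0)$ with $n<j\le3n$ have a sum between $v_{3n}H_n''$ and $v_nH_n''$. So $v_{3n}H_n'$ and $v_{3n}H''_n$ are both at most $v_0$, which is the first inequality in \eqref{vH}.

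If $j>3n$ and $i\le n$, then $j-1-i\ge2n$, and \eqref{double} gives $\kappa_{j-1-i}\le2\kappa_{j-n-1-i}$. The remaining terms of $\Psi(n,0)$, including those with $p_\infty$, thus have a sum of at most $2\Psi(n,n)$. By \eqref{Hprime},
\[
v_0\le v_nH_n''+2v_nH_n'\le2v_nH_n .
\]

For the third inequality we use
\[
v_0=\Psi(2n,0)=\sum_{i=0}^{2n}\mu_i\Big[\lambda p_\infty+\sum_{j>2n}\kappa_{j-1-i}z_j\Big].
\]
If $i\ge n$, the bracket is at most $v_i\le v_n$ by \eqref{adj}. If $i<n$, then $\kappa_{j-1-i}\le2\kappa_{j-1-n}$ for $j>2n$ by \eqref{double}, so the bracket is at most $2v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(1) By \eqref{res}, \eqref{scale} and \eqref{vH},
\[
\frac12\sum_n\frac{u_n^\lambda}{H_n^\lambda}\le\Phi(\lambda)
\le3\sum_nu_n^\lambda\frac{v_{3n}}{v_0}\le6\sum_n\frac{u_n^\lambda}{H_n^\lambda}.
\]
Let $\lambda\downarrow0$ and apply monotone convergence.

(2) The hypothesis implies $r_n\to\infty$. After replacing $L$ by a high power of $L$, we may assume that $r_{Ln}\ge52r_n$ for all $n$. As in (1), Proposition~\ref{key} and \eqref{scale} give
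\[
\frac14\sum_n\frac{u_n}{S_n}\le\int_0^\infty P_{00}(t)\,dt\le2(L+1)\sum_n\frac{u_n}{S_n}.
\]
This proves the first criterion. It remains to compare the series with $J^*$.

Fix $\lambda>0$. We omit the superscript $\lambda$ up to and including \eqref{Sf}. For $N'>N\ge1$, \eqref{mu} yields
\[
\sum_{j\le N'}\mu_js^j\le S_N+\frac{K(s)}{r_N}\sum_{j\le N'}\mu_js^j .
\]
Hence
\begin{equation}\label{fS}
f(s)\le2S_N\qquad\mbox{whenever }K(s)\le r_N/2 .
\end{equation}
For $n\ge1$ let $K_n=\kappa_0+\dots+\kappa_{n-1}$. Since $\kappa_j\le2\kappa_{\lfloor j/2\rfloor}$, we have $K_{2n}\le4K_n$. Thus
\[
K(s_n)\le K_n\Big(1+\sum_{k\ge0}4^{k+1}2^{-2^k}\Big)\le13K_n .
\]
Choose an integer $l$ with $2^l\ge4L$. We claim that
\begin{equation}\label{dich}
\frac1{S_{2Lln}}\le\frac2{f(s_n)}+\frac1{4L\,S_{ln}},\qquad n\ge0 .
\end{equation}
This is clear for $n=0$, and it follows from \eqref{fS} if $K(s_n)\le r_{2Lln}/2$. In the remaining case $K_n\ge r_{2Lln}/26\ge2r_{2ln}$. Then, whenever $j+n\le2ln$,
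\[
r_{2ln}S_{j+n}\ge\sum_{k=1}^{j+n}r_k\mu_k=\sum_{i<j+n}\mu_iK_{j+n-i}\ge S_jK_n\ge2r_{2ln}S_j .
\]
So $S_{2ln}\ge2^lS_{ln}\ge4LS_{ln}$, and \eqref{dich} holds again.

The sum $\Sigma=\sum_nu_n/S_{ln}$ is at most $1/\lambda$, hence finite. By \eqref{scale} and \eqref{dich},
\[
\frac{\Sigma}{2L}\le\sum_n\frac{u_n}{S_{2Lln}}\le2\sum_n\frac{u_n}{f(s_n)}+\frac\Sigma{4L}.
\]
Absorbing the last term and using \eqref{scale} once more, we get
\begin{equation}\label{Sf}
\sum_n\frac{u_n}{S_n}\le l\,\Sigma\le8Ll\sum_n\frac{u_n}{f(s_n)} .
\end{equation}

We now return to $\lambda=0$. Since $f\le f^\lambda$ and $r_N\to\infty$, \eqref{fS} shows that $f$ is finite on $[0,1)$. Since also $u_n^\lambda\le u_n$, monotone convergence extends \eqref{Sf} to $\lambda=0$. Conversely, $f(s_n)\ge S_n/e$. Thus $\sum_nu_n/S_n$ and $\sum_nu_n/f(s_n)$ converge together.

Finally, let $U_n=u_0+\dots+u_n$. For $s_n\le s<s_{n+1}$, Lemma~\ref{sub} gives
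\[
U_n/e\le1/A(s)\le2U_{n+1}\le4U_n .
\]
So the distribution function of the measure with mass $u_n$ at each $s_n$ is comparable with $1/A$. Summation by parts gives $\sum_nu_n/f(s_n)\asymp\gamma^{-1}+J^*$.
\end{proof}

\begin{remark}\label{rem}
(a) For $r_i=\alpha i$, \eqref{mu} reads $\alpha f'=Kf$. The integral in the linear test is
\[
J=\int_0^1\frac{ds}{\alpha B(s)f(s)}=\int_0^1\frac{f'(s)}{A(s)f(s)^2}\,ds .
\]
If $f(1-)=\infty$, Fubini's theorem gives $J=\gamma^{-1}+J^*$. Otherwise both $J$ and $J^*$ are infinite.

(b) The growth hypothesis in Theorem~\ref{T1}(2) cannot be dropped. Take $b_0=a_1=\gamma=1$ and $r_n=n/(n+1)$. Then $u_n=1$, $\mu_n=n+1$ and $H_n\le2n+3$. The process is recurrent, although $\sum_nu_n/S_n<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $\Lambda=\Lambda(\delta)$, $\Lambda'=\Lambda'(\delta)$, $\ell(t)=\ln(1/t)$, $\varphi(t)=f(e^{-t})$ and $c(x)=\alpha^{-1}x^\theta e^{-x}K(e^{-x})$. By Theorem~\ref{T1}(2) and summation by parts, recurrence is equivalent to
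\begin{equation}\label{test}
\int_0^1\frac{dt}{t^{1+\delta}\varphi(t)}=\infty .
\end{equation}
From \eqref{mu} and $\Gamma(\theta)n^{-\theta}e^{-nt}=\int_t^\infty(x-t)^{\theta-1}e^{-nx}dx$ we obtain, as in \cite[Lemma 5.2]{Li},
\begin{equation}\label{volt}
\varphi(t)=1+\frac1{\Gamma(\theta)}\int_t^\infty(x-t)^{\theta-1}x^{-\theta}c(x)\varphi(x)\,dx .
\end{equation}
Given $\zeta>0$, $\eta\ge1$ and $t_0\in(0,1/e)$, define on $(0,t_0]$
\[
g(t)=t^{-\delta}\ell(t)^\eta,\qquad
\cT\psi(t)=\frac1{\Gamma(\theta)}\int_t^{t_0}(x-t)^{\theta-1}x^{-\theta}\Big(\Lambda+\frac\zeta{\ell(x)}\Big)\psi(x)\,dx .
\]
Let $\nu(dy)=\Gamma(\theta)^{-1}(y-1)^{\theta-1}y^{-\theta-\delta}dy$ on $(1,\infty)$. Its total mass is $1/\Lambda$, and differentiation in $\delta$ gives $\int\ln y\,\nu(dy)=\Lambda'/\Lambda^2$. In particular $\Lambda'>0$. The substitution $x=ty$ shows that
\[
\frac{\cT g(t)}{g(t)}=\int_1^{t_0/t}\Big(\Lambda+\frac\zeta{\ell(t)-\ln y}\Big)\Big(1-\frac{\ln y}{\ell(t)}\Big)^\eta\nu(dy).
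\]
The integrand is at most $\Lambda+\zeta$. For $y\le t^{-1/2}$ it equals
\[
\Lambda+\frac{\zeta-\eta\Lambda\ln y}{\ell(t)}+O\Big(\frac{1+\ln^2y}{\ell(t)^2}\Big).
\]
Moreover, $\int_{y>t^{-1/2}}(1+\ln y)\,\nu(dy)=O(t^{\delta/3})$. Hence
\begin{equation}\label{Tg}
\frac{\cT g(t)}{g(t)}=1+\frac{\zeta-\eta\Lambda'}{\Lambda\,\ell(t)}+O(\ell(t)^{-2}),\qquad t\downarrow0 .
\end{equation}
For $s=e^{-x}$ and $x\downarrow0$ we also have $c(x)=(1+O(x))(1-s)^\theta K(s)/\alpha$ and $\ln\frac1{1-s}=\ell(x)+O(x)$.

Suppose that $\limsup D<\Lambda'$. We can then choose $\zeta\in(0,\Lambda')$ and $t_0$ so that $c\le\Lambda+\zeta/\ell$ on $(0,t_0]$. By \eqref{volt}, there is a constant $C$ with $\varphi\le C+\cT\varphi$ on $(0,t_0/2]$. Take $\eta=1$. Since $g/\ell\to\infty$, \eqref{Tg} gives $\cT g\le g-C$ on $(0,t_1]$ for some $t_1\le t_0/2$. Choose $N\ge1$ with $\varphi<Ng$ on $[t_1,t_0]$. If the continuous functions $\varphi$ and $Ng$ met in $(0,t_1)$, then at the largest meeting point $t$ we would have
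\[
\varphi(t)\le C+\cT\varphi(t)<C+N\cT g(t)\le Ng(t),
\]
a contradiction. Thus $\varphi(t)\le Nt^{-\delta}\ell(t)$ near $0$, and \eqref{test} holds.

Suppose that $\liminf D>\Lambda'$. Choose $\zeta>\Lambda'$ and $t_0$ so that $c\ge\Lambda+\zeta/\ell$ on $(0,t_0]$, and take $1<\eta<\zeta/\Lambda'$. Then $\varphi\ge1+\cT\varphi$, and $\cT g\ge g$ on some interval $(0,t_1]$. Choose $\eps>0$ with $\varphi>\eps g$ on $[t_1,t_0]$. At a largest meeting point of $\varphi$ and $\eps g$ in $(0,t_1)$ we would have $\varphi(t)\ge1+\eps g(t)$, which is impossible. Thus $\varphi(t)\ge\eps t^{-\delta}\ell(t)^\eta$ near $0$, and \eqref{test} fails.
\end{proof}

\section{Moments of the extinction time}

Write $\Delta g(n)=g(n)-g(n-1)$. For a finite non-decreasing function $g$,
\begin{equation}\label{incr}
\frac{Rg(n)}{r_n}=-b_0\Delta g(n)+\sum_{k\ge1}\bar b_k\Delta g(n+k),\qquad
Ig(i)=\gamma\sum_{k\ge0}\bar a_k\Delta g(i+1+k).
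\end{equation}
By \eqref{mono}, the sequences $(d_n)$ and $(\rho_i)$ are non-increasing. By \eqref{ren},
\[
b_0d_n=r_n^{-1}+\sum_{k\ge1}\bar b_kd_{n+k}\le r_n^{-1}+b_0d_{n+1},
\]
so the $d_n$ are either all finite or all infinite. Since $\kappa_n=\gamma\sum_{k\le n}\bar a_kw_{n-k}$, we have
\begin{equation}\label{rho}
\rho_i=\gamma\sum_{k\ge0}\bar a_kd_{i+1+k},\qquad \rho_0=\gamma\sum_ja_jh(j).
\end{equation}
If $\rho_N<\infty$ for some $N$, it follows that $h$ is finite and
\begin{equation}\label{rhofin}
Ih(i)=\rho_i\le\rho_0\le\gamma h(N)+\rho_N<\infty,\qquad i\ge0 .
\end{equation}

\begin{lemma}\label{poisson}
Let $\phi\ge0$. If $\cG\phi$ is finite, then $R\cG\phi=-\phi$ on $\{1,2,\dots\}$. If $g$ is finite and non-decreasing with $Rg\le-\phi$ on $\{1,2,\dots\}$, then
\[
\Delta g(n)\ge\sum_{j\ge0}\frac{w_j\phi(n+j)}{r_{n+j}},\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{green}, \eqref{ren} and \eqref{incr}. For the second, \eqref{incr} gives
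\[
\Delta g(n)\ge\frac{\phi(n)}{b_0r_n}+\sum_{k\ge1}\frac{\bar b_k}{b_0}\Delta g(n+k).
\]
Iterate this inequality and discard the nonnegative remainder. The sum of all convolution powers of $(\bar b_k/b_0)_{k\ge1}$ is $(b_0w_j)$, which gives the result.
\end{proof}

Let $\sigma_0$ be the first return time to $0$. Every state can be visited during an excursion from $0$. Hence $E_0\sigma_0<\infty$ implies $E_iT_0<\infty$ for all $i$, and the same holds for exponential moments.

\begin{prop}\label{mean}
If $E_0\sigma_0<\infty$, then $\inf_N\rho_N<1$ and
\begin{equation}\label{lower}
E_jT_i\ge h(j)-h(i),\qquad j\ge i\ge0 .
\end{equation}
\end{prop}

\begin{proof}
The function $y(i)=E_iT_0$ is finite and non-decreasing, and $E_jT_i=y(j)-y(i)$. Conditioning on the first jump gives $Ry=-(1+Iy)$ on $\{1,2,\dots\}$ and $Iy(0)=\gamma E_0\sigma_0-1<\infty$. Let $c=\inf_{i\ge0}Iy(i)\in[0,\infty)$. Lemma~\ref{poisson} gives $\Delta y(n)\ge(1+c)d_n$, which implies \eqref{lower}. By \eqref{incr} and \eqref{rho}, it also gives $Iy(i)\ge(1+c)\rho_i$. Hence $\inf_N\rho_N\le c/(1+c)<1$.
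\end{proof}

The next result is the main step towards Theorem~\ref{T4}. It turns a single exponential moment into an estimate that is uniform over all levels.

\begin{prop}\label{expo}
If $E_0e^{\lambda\sigma_0}<\infty$ for some $\lambda>0$, then \eqref{E1} and \eqref{E2} hold with $\eps=\lambda$.
\end{prop}

\begin{proof}
By Proposition~\ref{mean}, $h$ is finite. The function $V(i)=E_ie^{\lambda T_0}$ is finite and non-decreasing, and $\sum_ja_jV(j)<\infty$. The strong Markov property, Jensen's inequality and \eqref{lower} give
\begin{equation}\label{jensen}
V(j)/V(i)=E_je^{\lambda T_i}\ge e^{\lambda[h(j)-h(i)]},\qquad j\ge i .
\end{equation}
Taking $i=0$ proves \eqref{E1}. On $\{1,2,\dots\}$ we have $QV=-\lambda V$ and $IV\ge0$, so $RV\le-\lambda V$. By Lemma~\ref{poisson},
\begin{equation}\label{dV}
\Delta V(k)\ge\lambda\sum_{j\ge0}\frac{w_jV(k+j)}{r_{k+j}},\qquad k\ge1 .
\end{equation}

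Fix $n\ge1$ and put $l=\lfloor1/d_n\rfloor$. For $j\le2l$ we have $h(n+j)-h(n-1)\le(2l+1)d_n\le2+d_1$. These indices contribute at most $e^{\lambda(2+d_1)}d_n$ to the sum in \eqref{E2}.

For $j>2l$ and $0\le i\le l$, \eqref{double} gives $w_j\le2w_{j-i}$. Applying \eqref{dV} with $k=n+i$, we find
\[
\sum_{j>2l}\frac{w_jV(n+j)}{r_{n+j}}\le\frac2\lambda\,\Delta V(n+i),\qquad 0\le i\le l .
\]
Averaging over $i$ and using $1/(l+1)\le d_n$ yields
\[
\sum_{j>2l}\frac{w_j}{r_{n+j}}\,\frac{V(n+j)}{V(n+l)}\le\frac{2d_n}\lambda .
\]
Now use \eqref{jensen} and $h(n+l)-h(n-1)\le1+d_1$. The indices $j>2l$ then contribute at most $2\lambda^{-1}e^{\lambda(1+d_1)}d_n$ to the sum in \eqref{E2}. Thus
\[
C(\lambda)\le e^{\lambda(2+d_1)}+2\lambda^{-1}e^{\lambda(1+d_1)}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{hardy}
If $d_n\le c/n$ for all $n\ge1$, then $C(\eps)<\infty$ for $0<\eps<1/c$.
\end{lemma}

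\begin{proof}
Fix $n$, and let $\xi$ be a random variable with $P(\xi=n+j)=w_j/(r_{n+j}d_n)$ for $j\ge0$. For $l\ge n$, \eqref{block} and summation by parts give
\[
d_nP(\xi\ge l)=\sum_{i\ge0}\frac{w_{l-n+i}}{r_{l+i}}\le d_l\le\frac cl .
\]
The bound $d_nP(\xi\ge l)\le c/l$ is trivial for $1\le l<n$. So $\xi'=\max(1,d_n\xi/c)$ satisfies $P(\xi'>y)\le1/y$ for $y\ge1$. On the other hand,
\[
h(\xi)-h(n-1)\le\int_0^\xi\min(d_n,c/x)\,dx\le c+c\ln\xi' .
\]
Hence $Ee^{\eps[h(\xi)-h(n-1)]}\le e^{\eps c}/(1-\eps c)$, and this bound does not depend on $n$.
\end{proof}

\section{Ergodicity, strong ergodicity and exponential ergodicity}

We use two standard results for regular irreducible chains \cite[Theorems 4.44 and 4.45]{ChenMF}.

First, ergodicity, exponential ergodicity and strong ergodicity are equivalent, respectively, to
\[
E_0\sigma_0<\infty,\qquad E_0e^{\lambda\sigma_0}<\infty\ \mbox{ for some }\lambda>0,\qquad \sup_iE_i\sigma_0<\infty .
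\]
Second, let $g\ge0$ be finite, and suppose that $\sum_{j\ne i}q_{ij}g(j)<\infty$ for $i\le N$, where $Q=(q_{ij})$. If $Qg(i)\le-1$ for all $i>N$, the chain is ergodic, and it is strongly ergodic if in addition $g$ is bounded. If $Qg(i)\le-\lambda g(i)-1$ for all $i>N$, where $0<\lambda<\inf_i|q_{ii}|$, the chain is exponentially ergodic. In our model $\inf_i|q_{ii}|=\gamma$.

\begin{proof}[Proof of Theorem~\ref{T3}]
(1) Necessity is contained in Proposition~\ref{mean}. Suppose that $\rho_N<1$. By \eqref{rhofin} and Lemma~\ref{poisson}, both $h$ and $Qh$ are finite, and
\[
Qh(i)=-1+\rho_i\le-(1-\rho_N),\qquad i>N .
\]
The test function $h/(1-\rho_N)$ proves ergodicity.

Let $r_n\to\infty$. If $\rho_0<\infty$, then $\rho_N\to0$ by dominated convergence. Conversely, $\rho_N<1$ implies $\rho_0<\infty$ by \eqref{rhofin}. By \eqref{rho}, the criterion becomes $\sum_ja_jh(j)<\infty$. If $r_\infty<\infty$, the assertion follows from
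\[
K(1-)/r_\infty\le\rho_N\le K(1-)/r_{N+1},\qquad K(1-)=\gamma m/(1-M)\in(0,\infty].
\]

(2) Necessity follows from \eqref{lower}. If $\sum_nd_n<\infty$, then $\rho_N\le\gamma\sum_{n>N}d_n\to0$, and the test function in (1) is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Necessity is Proposition~\ref{expo}. Conversely, suppose that $\rho_N<1$ and that \eqref{E1} and \eqref{E2} hold with $\eps=\eps_0$. For each $n$ the weights $w_j/(r_{n+j}d_n)$ sum to one. So Jensen's inequality gives $1\le C(\eps)\le C(\eps_0)^{\eps/\eps_0}$ for $0<\eps\le\eps_0$. In particular, $C(\eps)\to1$ as $\eps\downarrow0$.

Put $V=e^{\eps h}$ and $g=\cG V$. By Lemma~\ref{green} and \eqref{E2},
\[
\Delta g(n)\le C(\eps)d_nV(n-1)\le\eps^{-1}C(\eps)\,\Delta V(n).
\]
Hence $g\le\eps^{-1}C(\eps)V$ and, by \eqref{incr}, $Ig\le\eps^{-1}C(\eps)IV$. The difference $h(i+k)-h(i)$ is non-increasing in $i$, so it is at most $h(k)$. Thus $Ig$ is finite by \eqref{E1}. Moreover, $Ig(i)\le\chi(\eps)V(i)$ for $i\ge N$, where
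\[
\chi(\eps)=C(\eps)\,\gamma\sum_{k\ge1}a_k\frac{e^{\eps[h(N+k)-h(N)]}-1}{\eps}.
\]
For $x\ge0$ the quotient $(e^{\eps x}-1)/\eps$ decreases to $x$ as $\eps\downarrow0$. By \eqref{E1} and dominated convergence, $\chi(\eps)\to\rho_N<1$.

Fix $\eps$ with $\chi(\eps)<1$. Lemma~\ref{poisson} gives $Rg=-V$ on $\{1,2,\dots\}$. Since $V\ge1$ and $g\le\eps^{-1}C(\eps)V$, there is $\lambda\in(0,\gamma)$ such that
\[
Qg(i)\le-(1-\chi(\eps))V(i)\le-\lambda(g(i)+1),\qquad i>N .
\]
The test function $g/\lambda$ proves exponential ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Since $r_n\to\infty$, condition \eqref{E1} implies ergodicity by Theorem~\ref{T3}. So it suffices to analyse \eqref{E1} and \eqref{E2}, and we may assume that $h$ is finite. We shall use
\begin{equation}\label{dlow}
d_{2n}\ge2^{-\theta}d_n,\qquad nd_n\ge\frac{nW_n}{r_{2n}}=\frac{n^{1-\theta}W_n}{2^\theta\alpha}.
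\end{equation}

We first show that for $\theta\le1$, condition \eqref{E2} forces $M<1$. If $M=1$, then $W_n\to\infty$. By \eqref{dlow}, $nd_n\to\infty$, and so $h(j)/\ln j\to\infty$. The term $n=1$ of \eqref{E2} then gives $\sum_jw_j<\infty$, a contradiction.

(1) Let $\theta<1$ and $M<1$. Then $1/(b_0r_n)\le d_n\le1/((1-M)r_n)$, so $h(j)\asymp j^{1-\theta}$. Thus \eqref{E1} holds for some $\eps$ exactly when $\{a_j\}$ satisfies the stated moment condition. Next, \eqref{E2} holds for some $\eps$ if and only if
\begin{equation}\label{wmom}
\sum_jw_j\exp(\eps j^{1-\theta})<\infty\quad\mbox{for some }\eps>0 .
\end{equation}
For one direction, take $n=1$ in \eqref{E2} and decrease $\eps$ to absorb the factor $1/r_{1+j}$. For the other, use $h(n+j)-h(n-1)\le h(j+1)$ and $r_{n+j}d_n\ge1$.

By \eqref{ren}, $w_j\ge\bar b_j/b_0^2\ge b_{j+1}$ for $j\ge1$. So \eqref{wmom} implies the moment condition on $\{b_j\}$. Conversely, under that condition the sum $\omega(\eps)=\sum_{k\ge1}\bar b_k\exp(\eps k^{1-\theta})$ is finite for small $\eps$, and it tends to $b_0-(1-M)<b_0$ as $\eps\downarrow0$. Since $k\mapsto k^{1-\theta}$ is subadditive, \eqref{ren} shows that for small $\eps$ all partial sums in \eqref{wmom} are at most $1/(b_0-\omega(\eps))$.

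(2) By \eqref{taub}, $W_n\asymp\sum_jw_js_n^j=(1-s_n)/B(s_n)$. Since $(1-s)/B(s)$ is non-decreasing, \eqref{Bcond} is equivalent to $W_n=O(n^{\theta-1})$. If this bound holds, then
\[
d_n\le\frac{W_n}{r_n}+\sum_{k\ge0}\frac{W_{2^{k+1}n}}{r_{2^kn}}=O(1/n),
\]
and Lemma~\ref{hardy} gives \eqref{E2} for all small $\eps$.

Conversely, assume \eqref{E2}. If $\theta=1$, we have seen that $M<1$, so $(W_n)$ is bounded. Let $\theta>1$, and suppose that the sequence $(n^{1-\theta}W_n)_{n\ge1}$ is unbounded. Consider the infinitely many $n\ge2$ at which it exceeds all its previous values. For these $n$,
\[
W_{\lfloor n/2\rfloor}\le2^{1-\theta}W_n,\qquad n^{1-\theta}W_n\ge W_1,
\]
and $x_n:=nd_n\to\infty$ along them by \eqref{dlow}. For $n/2<j\le n$ we have
\[
h(n+j)-h(n-1)\ge\tfrac12nd_{2n}\ge2^{-\theta-1}x_n .
\]
Keeping only these $j$ in \eqref{E2}, we obtain
\[
C(\eps)\ge\frac{(1-2^{1-\theta})W_n}{r_{2n}d_n}\exp(\eps2^{-\theta-1}x_n)
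\ge\frac{(1-2^{1-\theta})W_1}{2^\theta\alpha\,x_n}\exp(\eps2^{-\theta-1}x_n)\longrightarrow\infty .
\]
This contradiction proves \eqref{Bcond}.
\end{proof}

\end{document}
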